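\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\title{\bf The Uniqueness Threshold for Singular Density Dependent Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study SDEs whose drift is locally integrable in time and space and is Lipschitz continuous, with time weight $t^\theta$, both in the value of the distribution density and in the density as an element of (local) $L^k$. For every $k\in[1,\infty)$, well-posedness is proved below the scaling threshold required so far. We find an explicit critical exponent $\theta_*$. Examples of non-uniqueness show that it is optimal when $k=1$, and, in dimension $d\ge2$, when $k\ge3$ or the majorant of the drift is bounded in time. For instance, for bounded Lipschitz drifts on $\R^3$, uniqueness for $L^k$ initial densities holds if and only if $k\ge 2.22\ldots$; the known sufficient condition was $k>3$. If the dependence on the density is only point-wise, there is no threshold.
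\end{abstract}

\section{Introduction}

Since McKean \cite{Mc}, nonlinear Fokker--Planck equations have been studied through SDEs whose coefficients involve the law of the solution. Local nonlinearities lead to coefficients of Nemytskii type, which involve the density of this law at the current position; see \cite{BR1}. Write $\ell_\xi$ for the density of a random variable $\xi$, and let $\mathscr D\subset L^1(\R^d)$ be the set of probability densities. We consider
\begin{equation}\label{E}
\mathrm dX_t=b_t(X_t,\ell_{X_t}(X_t),\ell_{X_t})\dd t+\sigma_t(X_t)\dd W_t,\qquad t\in[0,T],
\end{equation}
where $W$ is an $m$-dimensional Brownian motion, and the maps
$b:(0,T]\times\R^d\times[0,\infty)\times\mathscr D\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^d\otimes\R^m$ are measurable. The question is how singular the initial distribution may be.

\begin{defn}
A \emph{strong solution} of \eqref{E} is a continuous adapted process, on a given filtered probability space with Brownian motion $W$, which has a density at each positive time and satisfies \eqref{E} in integral form, the drift being a.s.\ integrable on $[0,T]$. For a \emph{weak solution}, the space and $W$ are part of the solution. Weak uniqueness means uniqueness of the law of the process.
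\end{defn}

\paragraph{Remark 1.1.} The closest earlier results are the following.

(1) Wang \cite[Theorem 2.1]{W} treats drifts which have a majorant $f$ in a localized $L^q_tL^p_x$ space and Lipschitz constant $t^\theta f$ in the two density variables. For initial densities in (local) $L^k$, he proves well-posedness when
\begin{equation}\label{old}
2\theta+1-\frac dp-\frac 2q>\frac dk,\qquad k\ge\frac p{p-1}.
\end{equation}
The first inequality says that the equation is subcritical under parabolic scaling. For bounded $f$ and $\theta=0$ it reads $k>d$. The recent theorem of Wang, Wen and Yang \cite{WWY}, which allows an additional singular time weight on the global term, also needs an integrability exponent larger than $d$ for the initial density. Le and Villeneuve \cite{LV} treat Wasserstein dependence for bounded initial densities. See \cite{BSS} for a PDE approach to mixed local and nonlocal nonlinearities.

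(2) Bounded drifts with only point-wise dependence were studied in \cite{HRZ}. For drifts of the form $D(x)b(r)$ with conditions on $\dv D$, Barbu and R\"ockner \cite{BR2} use $L^1$-contraction semigroups and obtain solutions starting from measures.

(3) Non-uniqueness is known for drifts of supercritical integrability \cite{RZZ,Lu} and for H\"older diffusion coefficients \cite{BNP}. In our examples the noise is additive, and the drift is bounded and depends on the density in a Lipschitz way.

\medskip
We show that the second condition in \eqref{old} is unnecessary and that the first is not optimal for any finite $k$. Section 2 contains the results and the idea of the proof. Section 3 gives the linear estimates. Well-posedness is proved in Section 4, and non-uniqueness in Section 5.

\section{Main results and idea of proof}

Throughout, $k\in[1,\infty)$, $k'=k/(k-1)$, and $p,q\in(2,\infty]$ satisfy
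$$\ve:=1-\frac dp-\frac2q>0.$$
Let $\BB(z,r)$ be the closed ball with centre $z$ and radius $r$, let $L^p_q=L^q([0,T];L^p)$, and put
$$\|g\|_{\tilde L^k}=\sup_z\|1_{\BB(z,1)}g\|_{L^k},\qquad
\|f\|_{s,t}=\sup_z\|1_{\BB(z,1)}f\|_{L^q([s,t];L^p)}.$$
As in \cite{XXZZ,W}, $f\in\tilde L^p_q$ means $\|f\|_{0,T}<\infty$. We identify measures with their densities and write $\mu(\phi)=\int\phi\dd\mu$. For $k=1$, the norms of $L^k$ and $\tilde L^k$ extend to signed measures as the total and the local total variation.

Let $E$ be $L^k$ or $\tilde L^k$, and let $\mathscr P_E$ be the set of probability measures $\nu$ with $\|\nu\|_E<\infty$. For $k=1$ it contains all probability measures. We use the following assumptions.

\begin{enumerate}
\item[$(A_1)$] The matrices $a=\sigma\sigma^*$ and $a^{-1}$ are bounded, and $a$ is H\"older continuous in $x$, uniformly in $t$.
\item[$(A_2)$] $b_t(x,r,\rho)=b^{(1)}_t(x)+b^{(0)}_t(x,r,\rho)$. Here $b^{(1)}_t(0)$ is bounded and $b_t^{(1)}$ is Lipschitz uniformly in $t$, with flow $\psi_t$. Moreover $|b_t^{(0)}(x,r,\rho)|\le f_t(x)$, where $f$ and $(t,x)\mapsto f_t(\psi_t(x))$ belong to $\tilde L^p_q$.
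\item[$(A_3)$] For some $\theta\in\R$, all $t,x,r,\tilde r$ and all $\rho,\tilde\rho\in\mathscr D\cap E$,
$$|b_t(x,r,\rho)-b_t(x,\tilde r,\tilde\rho)|\le t^\theta f_t(x)\big(|r-\tilde r|+\|\rho-\tilde\rho\|_E\big).$$
\end{enumerate}

These cover both sets of hypotheses of \cite[Theorem 2.1]{W}, except that we state the condition on $f_t\circ\psi_t$ explicitly. It is used implicitly in \cite[Section 3]{W}, where the centres of the balls move with the flow. It is automatic if $b^{(1)}$ is bounded, if $q=\infty$, or if $f\in\R+L^p_q$.

\subsection{Well-posedness}

Define
\begin{gather*}
h=1-\frac dp+\frac1k,\qquad \lambda=\max\Big\{2,\Big(\frac1p+\frac1k\Big)^{-1}\Big\},\\
\Gamma_0=2+\Big(1-\frac2\lambda\Big)\min\Big\{\lambda,\frac dh\Big\},\qquad
\Gamma=\Gamma_0+\frac d{k'\ve}.
\end{gather*}
The critical exponent $\theta_*$ is given by
\begin{equation}\label{crit}
2\theta_*+\ve=\frac dk\Big(1-\frac1\Gamma\Big).
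\end{equation}
This should be compared with the condition $2\theta+\ve>d/k$ in \eqref{old}. We measure the failure of that condition by
$$\delta=\Big(\frac dk-2\theta-\ve\Big)^+,$$
so that $\theta>\theta_*$ is equivalent to $\delta\Gamma<d/k$.

\begin{thm}\label{T1}
Assume $(A_1)$--$(A_3)$.
\begin{enumerate}
\item[$(1)$] Let $\theta>\theta_*$. If $E=\tilde L^k$, $k<2$ and $d\ge3$, assume also $\delta<h$. Then \eqref{E} has a unique weak solution for each initial distribution $\nu\in\mathscr P_E$, and $\sup_t\|\ell_{X_t}\|_E\le C\|\nu\|_E$. Moreover, there is $\gamma\in(0,1]$ such that solutions starting from $\nu_1,\nu_2\in\mathscr P_E$ satisfy
\begin{equation}\label{stab}
\sup_{t\in(0,T]}\|\ell_{X^1_t}-\ell_{X_t^2}\|_E\le \Lambda\big(\|\nu_1-\nu_2\|_E+\|\nu_1-\nu_2\|_E^\gamma\big).
\end{equation}
The constant $\Lambda$ depends on $\nu_1,\nu_2$ only through a bound for $\|\nu_1\|_E\wedge\|\nu_2\|_E$. One can take $\gamma=1$ if $k=1$ or $\delta=0$.
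\item[$(2)$] If $\theta=\theta_*$, then \eqref{E} has a unique weak solution for each $\nu\in\mathscr P_{L^k}$ without atoms. The absence of atoms is automatic for $k>1$.
\item[$(3)$] Suppose also that $\sigma_t$ is weakly differentiable and $\|\nabla\sigma\|\le\sum_{i=1}^lf_i$, where $f_i\in\tilde L^{p_i}_{q_i}$, $p_i,q_i>2$ and $d/p_i+2/q_i<1$. Then strong existence and uniqueness hold in $(1)$ and $(2)$.
\end{enumerate}
\end{thm}

Condition $(A_3)$ for $\tilde L^k$ implies $(A_3)$ for $L^k$. Hence the additional condition $\delta<h$ is never needed for well-posedness when $\nu\in\mathscr P_{L^k}$. In particular, for $k=1$ the equation is well-posed for \emph{every} initial distribution as soon as
$$2\theta+\ve>d/2,$$
whereas \eqref{old} requires $2\theta+\ve>d$ and $p=\infty$.

The threshold disappears if there is no global dependence.

\begin{thm}\label{T2}
Assume $(A_1)$ and $(A_2)$, and let $b_t(x,r,\rho)=b_t(x,r)$. Suppose that for each $M\ge1$ there is $C_M$ with
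$$|b_t(x,r)-b_t(x,\tilde r)|\le C_Mf_t(x)|r-\tilde r|,\qquad t\ge 1/M,\quad r,\tilde r\le M.$$
Then \eqref{E} has a unique weak solution for every initial distribution, and
$\|\ell_{X_t^1}-\ell_{X^2_t}\|_{L^1}\le\|\nu_1-\nu_2\|_{L^1}$. Strong well-posedness holds if $\sigma$ is as in Theorem \ref{T1}$(3)$.
\end{thm}

\subsection{Optimality}

\begin{thm}\label{T3}
Let $m=d$ and $\sigma=\sqrt2I_d$. Assume one of the following:
$$\text{\rm(a) } k=1;\qquad \text{\rm(b) } d\ge2,\ q=\infty;\qquad \text{\rm(c) } d\ge2,\ d(k-1)^2\ge2k.$$
Then there are a bounded drift $b$ and a probability density $\nu\in\tilde L^k$ with these properties. For every $\theta<\theta_*$, conditions $(A_1)$--$(A_3)$ hold with $b^{(1)}=0$ and $E=\tilde L^k$. Equation \eqref{E} has two strong solutions with initial distribution $\nu$ and different laws.

In cases {\rm(a)} and {\rm(b)}, moreover, $\nu\in L^k$, $f\in\R+L^p_q$ and $\sup_{r,\rho}|b|\in L^p_q$.
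\end{thm}

Thus $\theta_*$ is the exact threshold in each of these situations:
\begin{itemize}
\item $k=1$, for all $d,p,q$;
\item $E=L^k$, $d\ge2$ and $q=\infty$, for all $k,p$;
\item $E=\tilde L^k$, $d\ge2$ and $k\ge3$, for all $p,q$.
\end{itemize}
We do not decide whether $\theta_*$ is optimal in the cases not covered by Theorem \ref{T3}, nor whether the additional condition in Theorem \ref{T1}(1) is necessary.

\paragraph{Example 2.1.} Let $p=q=\infty$, $\theta=0$ and $E=L^k$. Then $\theta\ge\theta_*$ means $(d-k)\Gamma\le d$.

For $d=1$, well-posedness holds for all $k\ge1$. For $d=2$, it holds for all $k>1$, and for $k=1$ when $\nu$ has no atoms. For $d\ge3$, it fails in general when $k=1$.

For $d=3$ we have $\Gamma=5-\frac3k+\frac{3(k-2)^+}{k+1}$. So all these equations are well-posed on $\mathscr P_{L^k}$ if and only if $k\ge k_*$, where $k_*=2.22\ldots$ is the largest root of $8k^3-25k^2+12k+9$.

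\subsection{Idea of proof}

The difference $w=\rho^1-\rho^2$ of two solution densities solves a linear Fokker--Planck equation with a drift $B$ and a source $-\dv S$, where
$$|B|\le f+V,\qquad |S|\le V\|w_t\|_E,\qquad V=t^\theta f\rho^2.$$
On the parabolic scale at time $t$, the function $V$ has size at most $n=t^{-\delta/2}$. The contraction argument of \cite{W} needs this size to be small. We instead keep $B$ in the linear operator and test $w$ against the Markov evolution with drift $B$, which obeys the maximum principle however large $B$ is. This is Holmgren's duality method. When $S=0$, it gives the classical $L^1$-contraction principle and Theorem \ref{T2}.

In general, the source feeds $\|w_t\|_E$ back into the equation, and we must find the gain of this feedback. In parabolic units, the source creates mass of order $n^2$ in a unit ball. The drift can collect mass from a distance $n^{1/h}$ and from a volume $n^\lambda$, which raises $n^2$ to $n^{\Gamma_0}$. It can then compress this mass into a ball of radius $n^{-1/\ve}$, which multiplies the $L^k$-norm by $n^{d/(k'\ve)}$. In the original units the gain is $t^{d/(2k)}n^\Gamma$, and it tends to zero exactly when $\theta>\theta_*$. Section 4 proves these upper bounds. Section 5 constructs a drift which attains them up to logarithms.

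\section{Heat kernel estimates}

We first reduce to $b^{(1)}=0$. Let $\bar b$ be a spatial mollification of $b^{(1)}$ at scale one, and let $\bar\psi_t$ be its flow. Then $b^{(1)}-\bar b$ and $\psi_t-\bar\psi_t$ are bounded, and so are the derivatives of $\bar\psi_t^{\pm1}$ of orders one to three. By It\^o's formula, $\bar\psi_t^{-1}(X_t)$ solves an equation of type \eqref{E} which satisfies $(A_1)$ and has drift bounded by $C(1+f_t\circ\bar\psi_t)\in\tilde L^p_q$. Densities are transformed by $\rho\mapsto(\rho\circ\bar\psi_t)\det\nabla\bar\psi_t$. This map is an isometry of $L^1$ and, uniformly in $t$, an isomorphism of $E$. So the Lipschitz assumptions and all assertions on weak solutions are preserved. From now on $|b|\le f$.

For a vector field $B$, consider
\begin{equation}\label{lin}
\mathrm dX_\tau=B_\tau(X_\tau)\dd\tau+\sigma_\tau(X_\tau)\dd W_\tau .
\end{equation}
Denote its transition operators by $P^B_{s,t}$ and its transition density by $H^B_{s,t}(x,y)$. Put
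$$G_t(x)=t^{-d/2}\e^{-|x|/\sqrt t},\qquad N_{s,t}(B)=(t-s)^{\ve/2}\|B\|_{s,t},\qquad\alpha=1-\frac dp .$$
By \cite[Theorem 1.2]{MPZ}, under $(A_1)$ the kernel $H^0$ has two-sided Gaussian bounds, and its first two $x$-derivatives have Gaussian upper bounds. In particular,
\begin{equation}\label{H0}
\begin{split}
&|\nabla_x^iH^0_{s,t}(x,y)|\le C(t-s)^{-i/2}G_{t-s}(x-y),\qquad i=0,1,2,\\
&H^0_{s,t}(x,y)\ge c(t-s)^{-d/2}\qquad\text{if }|x-y|^2\le t-s.
\end{split}
\end{equation}

We need two elementary inequalities. Let $\tau_0\in\{s,t\}$ and $\varsigma=|\tau-\tau_0|$. H\"older's inequality on unit cubes gives, uniformly in space and for $i=0,1$,
\begin{equation}\label{kato}
\begin{split}
\int_s^t\varsigma^{-i/2}\,G_{16\varsigma}*|B_\tau|\dd\tau&\le C(t-s)^{(1-i)/2}N_{s,t}(B),\\
\int_s^tG_{16\varsigma}*|B_\tau|^2\dd\tau&\le CN_{s,t}(B)^2.
\end{split}
\end{equation}
Since $2^{-1/2}+1/4<1$, we also have
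\begin{equation}\label{3G}
G_s(x)G_{s'}(y)\le CG_{16s}(x)G_{s+s'}(x+y),\qquad 0<s\le s'.
\end{equation}

The next lemma is of a known type; see \cite{Zhang,Zhao}. We include the proof because we need constants which depend only on $N_{s,t}(B)$.

\begin{lem}\label{L1}
Let $N_{s,t}(B)\le K$. Then \eqref{lin} is weakly well-posed on $[s,t]$, and
\begin{equation}\label{HB}
\begin{split}
|\nabla_x^iH^B_{s,t}(x,y)|&\le C_K(t-s)^{-i/2}G_{t-s}(x-y),\qquad i=0,1,\\
|H^B_{s,t}-H^0_{s,t}|(x,y)&\le C_KN_{s,t}(B)\,G_{t-s}(x-y).
\end{split}
\end{equation}
Let $\phi\in C_b$ and $u_\tau=P^B_{\tau,t}\phi$. If $X$ solves \eqref{lin} with a drift $\beta\in\tilde L^p_q$ in place of $B$, then for $s\le\tau<t$,
\begin{equation}\label{ito}
\mathrm du_\tau(X_\tau)=\langle\beta_\tau-B_\tau,\nabla u_\tau\rangle(X_\tau)\dd\tau+\langle\nabla u_\tau(X_\tau),\sigma_\tau(X_\tau)\dd W_\tau\rangle .
\end{equation}
\end{lem}

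\begin{proof}
By subdividing $[s,t]$ and using \eqref{3G}, we may assume that $N=N_{s,t}(B)$ is small. Set $H^{(0)}=H^0$ and
$$H^{(j+1)}_{s,t}(x,y)=\int_s^t\!\!\int H^0_{s,\tau}(x,z)\langle B_\tau(z),\nabla_zH^{(j)}_{\tau,t}(z,y)\rangle\dd z\dd\tau.$$
Split the time integral at its midpoint and apply \eqref{H0}--\eqref{3G}. By induction,
$$|\nabla_x^iH^{(j)}_{s,t}(x,y)|\le C(CN)^j(t-s)^{-i/2}G_{t-s}(x-y),\qquad i=0,1.$$
So $H^B:=\sum_jH^{(j)}$ is $C^1$ in $x$ and satisfies \eqref{HB}. The function $u$ defined by this kernel solves
\begin{equation}\label{mild}
u_\tau=P^0_{\tau,t}\phi+\int_\tau^tP^0_{\tau,\tau'}g_{\tau'}\dd\tau',
\end{equation}
where $g=\langle B,\nabla u\rangle$.

For arbitrary smooth compactly supported data $(\phi,g)$ in \eqref{mild}, the backward Kolmogorov equation and It\^o's formula give
$$\mathrm du(X)=(\langle\beta,\nabla u\rangle-g)(X)\dd\tau+\langle\nabla u(X),\sigma(X)\dd W\rangle.$$
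A monotone class argument extends this to bounded measurable data. Truncation of $g^\pm$ then extends it to $|g_\tau|\le C(t-\tau)^{-1/2}|B_\tau|$. Indeed, in these limits $u$ and $\nabla u$ converge point-wise and boundedly on $[s,t']\times\R^d$ for each $t'<t$. This proves \eqref{ito}.

For $\beta=B$, \eqref{ito} shows that $u_\tau(X_\tau)$ is a bounded martingale. It tends to $\phi(X_t)$ by \eqref{HB}. The same holds on every subinterval, so every solution is Markov with transition density $H^B$. Existence follows from Girsanov's theorem, which applies by \eqref{kato} and Khasminskii's lemma.
\end{proof}

The following energy inequality needs no derivative of $a$, and its constant does not depend on the size of $B$. As is customary for operators in non-divergence form (see \cite{Es}), we integrate against a solution of the adjoint equation.

\begin{lem}\label{L2}
There is $t_*>0$ with the following property. Let $s_1<s_2<t\le t_*$, $|\beta|\le f$, $\|B\|_{s_1,t}<\infty$ and $|B-\beta|\le V$. Let $u_\tau=P^B_{\tau,t}\phi$ with $0\le\phi\in C_b$. Let $\pi>0$ be such that $\log\pi$ has Lipschitz constant at most $\frac12(s_2-s_1)^{-1/2}$. Then for $1<\mu<\infty$,
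$$\int u_{s_1}^\mu\pi+\int_{s_1}^{s_2}\!\!\int u^{\mu-2}|\nabla u|^2\pi\le C_\mu\int u_{s_2}^\mu\pi+C_\mu\int_{s_1}^{s_2}\!\!\int V^2u^\mu\pi .$$
On $\{u=0\}$ we have $\nabla u=0$, and the gradient term is read as zero.
\end{lem}

\begin{proof}
Let $X$ have drift $\beta$ and start from $(s_1,x)$. Apply It\^o's formula and \eqref{ito} to $(u+\iota)^\mu(X)$, absorb the drift term by Young's inequality, and let $\iota\downarrow0$. This gives
$$u_{s_1}(x)^\mu+c\,\E\int_{s_1}^{s_2}(u^{\mu-2}|\nabla u|^2)(X_\tau)\dd\tau\le\E u_{s_2}(X_{s_2})^\mu+C\,\E\int_{s_1}^{s_2}(V^2u^\mu)(X_\tau)\dd\tau.$$
Integrate against $\pi(x)\dd x$. It remains to note that
$$c\pi(y)\le\int\pi(x)H^\beta_{s_1,\tau}(x,y)\dd x\le C\pi(y),\qquad s_1<\tau\le s_2.$$
The upper bound follows from \eqref{HB}. The lower bound follows, for small $t_*$, from the second lines of \eqref{H0} and \eqref{HB}.
\end{proof}

\begin{lem}\label{L3}
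Let $X$ solve \eqref{lin} with $X_s=x$ and $\|B\|_{s,s+\Delta}<\infty$. Put $N=\Delta^{\ve/2}\|1_{\BB(x,r)}B\|_{L^q([s,s+\Delta];L^p)}$. Then
$$\PP\Big(\sup_{s\le\tau\le s+\Delta}|X_\tau-x|\ge r\Big)\le Cr^{-1}\sqrt\Delta\,(1+N)^{1/\alpha}.$$
\end{lem}

\begin{proof}
Replacing $B$ by $1_{\BB(x,r)}B$ does not change the law up to the exit time. Let $J=\lceil(1+N)^{2/\alpha}\rceil$. Divide $[s,s+\Delta]$ into at most $2J$ intervals of length at most $\Delta/J$, on each of which the $L^q_tL^p_x$-norm of $B$ is at most $J^{-1/q}$ times its total norm. On each such interval $[s',s'']$ we have $N_{s',s''}(B)\le J^{-\alpha/2}N\le1$. Hence, by \eqref{HB} and \eqref{kato},
$$\E\int_{s'}^{s''}|B_\tau(X_\tau)|\dd\tau\le C\sqrt{\Delta/J}.$$
Summing, and adding the martingale part, we get $\E\sup_\tau|X_\tau-x|\le C\sqrt{J\Delta}$. Now apply Markov's inequality.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

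A solution of \eqref{E} solves \eqref{lin} with a drift bounded by $f$. By Lemma \ref{L1}, its law is determined by its marginals, and
\begin{equation}\label{dens}
\ell_{X_t}\le C_0\,G_t*\nu .
\end{equation}
In particular, $\|\ell_{X_t}\|_E\le C\|\nu\|_E$.

Under $(A_1)$, $(A_2)$ and the condition on $\nabla\sigma$, the original SDE with frozen densities is strongly well-posed; see \cite{XXZZ,YZ} and \cite[Section 4]{W}. So the assertions on strong solutions follow from those on weak solutions.

\begin{lem}\label{L4}
Under $(A_1)$--$(A_3)$ with any $\theta$, or under the assumptions of Theorem \ref{T2}, a weak solution exists for every initial distribution $\nu$.
\end{lem}

\begin{proof}
Let $\mathscr C$ be the closed convex set of $g\in L^1((0,T)\times\R^d)$ such that $g_t\in\mathscr D$ and $g_t\le C_0G_t*\nu$ for a.e.\ $t$. For $g\in\mathscr C$, let $\Phi g\in\mathscr C$ be the density of the solution of \eqref{lin} with initial law $\nu$ and drift $\beta^g_t(x)=b_t(x,g_t(x),g_t)$.

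The set $\Phi\mathscr C$ is relatively compact. Indeed, any sequence $\rho^i$ in it has a subsequence which converges weakly at all rational times $s$. For $t>s$, the densities $\int\rho_s^i(x)H^0_{s,t}(x,\cdot)\dd x$ then converge point-wise, and hence in $L^1$ by Scheff\'e's lemma. By \eqref{HB}, they are within $C(t-s)^{\ve/2}$ of $\rho^i_t$ in $L^1$. Thus $\rho^i_t$ is Cauchy in $L^1$ for every $t>0$, and dominated convergence applies.

The map $\Phi$ is continuous. If $g^i\to g$ in $\mathscr C$, then along a subsequence $g^i\to g$ a.e., and $g^i_t\to g_t$ in $L^1\cap L^k$ for a.e.\ $t$. So $\beta^{g^i}\to\beta^g$ a.e. By Lemma \ref{L1} and dominated convergence,
$$\|(\Phi g^i)_t-(\Phi g)_t\|_{L^1}\le C\int_0^t(t-s)^{-1/2}\int|\beta_s^{g^i}-\beta_s^g|\,(G_s*\nu)\dd x\dd s\to0.$$
Schauder's theorem gives a fixed point, and hence a solution.
\end{proof}

Now take two solutions, with initial laws $\nu_i$, densities $\rho^i$ and frozen drifts $\beta^i$. Put $\nu=\nu_2$, $w=\rho^1-\rho^2$ and $w_0=\nu_1-\nu_2$. By \eqref{HB},
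\begin{equation}\label{short}
\Big|w_t-\int H^{\beta^1}_{0,t}(x,\cdot)\,w_0(\mathrm dx)\Big|\le Ct^{\ve/2}\,G_t*\nu .
\end{equation}
Suppose that $\rho^1\beta^1-\rho^2\beta^2=Bw+S$, where $\|B\|_{s,T}<\infty$ for all $s>0$. Let $u_\tau=P^B_{\tau,t}\phi$ with $\phi\in C_b$. Taking expectations in \eqref{ito} for both solutions and subtracting, we obtain
\begin{equation}\label{dual}
w_t(\phi)=w_s(u_s)+\int_s^t\!\!\int\langle S,\nabla u\rangle,\qquad0<s<t.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $S=0$ and $B=\beta^1+1_{\{w\ne0\}}\rho^2(\beta^1-\beta^2)/w$. By \eqref{dens}, the densities are bounded on $[s,T]$, so $|B|\le C_sf$ there. Since $\|u_s\|_\infty\le\|\phi\|_\infty$, \eqref{dual} and \eqref{short} give
$$\|w_t\|_{L^1}\le\|w_s\|_{L^1}\le\|w_0\|_{L^1}+Cs^{\ve/2}.$$
Let $s\downarrow0$.
\end{proof}

For the rest of this section, assume the hypotheses of Theorem \ref{T1}(1) or (2). In the latter case take $E=L^k$. Constants, and the meaning of ``small $t$'', may depend on a bound for $\|\nu\|_E$. Put
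$$\omega_t=\|w_t\|_E,\qquad\omega_t^*=\sup_{0<s\le t}\omega_s<\infty,\qquad V_t=t^\theta f_t\rho^2_t .$$
With the convention $0/0=0$, choose
$$B=\beta^1+\frac{\rho^2(\beta^1-\beta^2)}{|w|+\omega}\operatorname{sgn}w,\qquad S=\frac{\rho^2(\beta^1-\beta^2)}{|w|+\omega}\,\omega .$$
By $(A_3)$, \eqref{dual} holds with
\begin{equation}\label{BS}
|B-\beta^1|\le V,\qquad|S|\le V\omega .
\end{equation}
Define
$$\bar\rho_s=G_{16s}*\nu,\qquad\eta_s=s^{d/(2k)}\|\bar\rho_s\|_\infty\le C,\qquad n_s=s^{-\delta/2}.$$
Then $\log\bar\rho_s$ has Lipschitz constant at most $1/(4\sqrt s)$, and
\begin{equation}\label{V}
V_\tau\le Cs^\theta f_\tau\bar\rho_s\quad(s/2\le\tau\le s),\qquad s^{\theta+\ve/2}\le s^{d/(2k)}n_s\quad(s\le1).
\end{equation}
Note also that $\theta+\ve/2>0$ by \eqref{crit}.

We first bound the distance over which $B$ can transport mass. The point is that $\bar\rho_s$ cannot be large along the whole of a long path.

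\begin{lem}\label{L5}
Assume $\delta<h$, and put $R_t=\sqrt t\,n_t^{1/h}$. There is $c\in(0,1)$ such that, for small $t$, every solution of \eqref{lin} starting from $(s_0,x_0)$ with $0<s_0<t$ satisfies
$$\E\exp\Big(cR_t^{-1}\sup_{s_0\le\tau\le t}|X_\tau-x_0|\Big)\le2.$$
\end{lem}

\begin{proof}
Let $s$ be small, $s_0\in[s/2,s]$ and $K=\lceil C_1n_s^{1/h}\rceil$. We claim that, for a large constant $C_1$,
\begin{equation}\label{half}
\PP\Big(\sup_{s_0\le\tau\le s}|X_\tau-x_0|\ge2K\sqrt s\Big)\le\frac12 .
\end{equation}
Since $\delta<h$, we may assume $2K\sqrt s\le1$.

For $0\le i<K$, let $\tau_i$ be the first time at which $|X-x_0|=2i\sqrt s$. Let $\Delta_i$ be the further time needed to reach distance $\sqrt s$ from $X_{\tau_i}$. For $0\le\Delta\le s-\tau_i$, put
$$\Theta_i(\Delta)=(\Delta/s)^{\alpha/2}+(\Delta/s)^{\alpha-1/q}s^{\theta+\ve/2}\,\bar\rho_s(X_{\tau_i})\,F_i(\Delta).$$
Here $F_i(\Delta)=\|1_{\BB(x_0,1)}f\|_{L^q([\tau_i,\tau_i+\Delta];L^p)}$ if $q<\infty$, and $F_i=\|f\|_{0,T}$ if $q=\infty$. The function $\Theta_i$ is continuous, increasing, and known at time $\tau_i$.

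Call $i$ \emph{fast} if $\tau_i+\Delta_i\le s$ and $\Theta_i(\Delta_i)\le c_1$. Apply Lemma \ref{L3} at time $\tau_i$, with $r=\sqrt s$ and the largest $\Delta\le s-\tau_i$ for which $\Theta_i(\Delta)\le c_1$. By \eqref{BS} and \eqref{V}, the probability that $i$ is fast is at most $Cc_1^{1/\alpha}$. Fix $c_1$ so that this is at most $1/4$. Then the probability of having at least $K/2$ fast indices is at most $1/2$.

On the event in \eqref{half}, the intervals $[\tau_i,\tau_i+\Delta_i]$ lie in $[s_0,s]$ and do not overlap. The balls $\BB(X_{\tau_i},\sqrt s)$ lie in $\BB(x_0,1)$ and do not overlap either. Hence
$$\sum_i\Delta_i\le s,\qquad\sum_i\bar\rho_s(X_{\tau_i})^k\le Cs^{-d/2},\qquad\big\|(F_i(\Delta_i))_i\big\|_{\ell^q}\le C.$$
By Chebyshev's inequality, at least $5K/8$ indices satisfy all three bounds
$$\Delta_i\le8s/K,\qquad\bar\rho_s(X_{\tau_i})\le Cs^{-d/(2k)}K^{-1/k},\qquad F_i(\Delta_i)\le CK^{-1/q}.$$
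For these indices, $\Theta_i(\Delta_i)\le C(K^{-\alpha/2}+K^{-h}n_s)\le c_1$ if $C_1$ is large. So they are fast, and \eqref{half} follows.

By the strong Markov property, \eqref{half} gives exponential tails. Thus the maximal displacement during $[s/2,s]$ has exponential Orlicz norm at most $CR_s$. Since $R_s$ is a positive power of $s$, summing over $s=2^{-i}t$ proves the lemma.
\end{proof}

\begin{lem}\label{L6}
For small $t$, put $n=n_t$, $\kappa=\sqrt t\,(2+\eta_tn)^{-1/\ve}$, $t_1=t-\kappa^2$ and $\mathcal S=\{2^{-i}t_1:i\ge0\}$. If $k>1$, then
\begin{equation}\label{main}
\omega_t\le Cn^C\omega_0+C\Big\{t^{\theta+\ve/2}+t^{d/(2k)}n^{\Gamma_0}(2+\eta_tn)^{\Gamma-\Gamma_0}\Big\}\omega_t^* .
\end{equation}
If $k=1$, then
\begin{equation}\label{main1}
\omega_t\le C\omega_0+Ct^{\theta+\ve/2}\omega_t^*+C\sum_{s\in\mathcal S}\eta_s\,s^{d/2}n_s^2\,\omega_s^* .
\end{equation}
\end{lem}

\begin{proof}
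Let $0\le\phi\in C_c$ with $\|\phi\|_{L^{k'}}\le1$, and let $u_\tau=P^B_{\tau,t}\phi$. We distinguish two cases.
\begin{itemize}
\item \emph{Global case:} $E=L^k$ and $k<2$. Put $\zeta=1$.
\item \emph{Local case:} all other situations. Fix $z\in\R^d$, put $\zeta(x)=\e^{-|x-z|}$, and take $\phi$ supported in $\BB(z,1)$.
\end{itemize}
In the local case $\delta<h$. Indeed, $\delta\le d/(k\Gamma)$, which is at most $\ve/(k-1)<h$ if $k\ge2$, and at most $1/k<h$ if $d\le2$. Otherwise $\delta<h$ is assumed.

Write $[g]=\|\zeta^{1/2}g\|_{L^k}$, so that $[\nu]\le C$. Young's inequality gives, for small $s$,
\begin{equation}\label{young}
\|\zeta^{1/2}\bar\rho_s\|_{L^\mu}\le Cs^{-\frac d2(\frac1k-\frac1\mu)}[\nu],\qquad k\le\mu\le\infty.
\end{equation}
If $\log g$ has Lipschitz constant at most $C/\sqrt s$, then H\"older's inequality on cubes of side $\sqrt s$ gives
\begin{equation}\label{f2}
\int_{s/2}^s\int f^2g\le Cs^\ve\int g .
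\end{equation}

(a) \emph{The interval $[t_1,t]$.} Whenever $t/2\le s<t$ and $N_{s,t}(B)\le C$, we have
\begin{equation}\label{last}
\int_s^t\!\!\int V|\nabla u|\le Ct^\theta(t-s)^{\ve/2}\int\phi\,\bar\rho_t .
\end{equation}
This follows from \eqref{V}, \eqref{HB} and \eqref{kato}, because
$\bar\rho_t(x)G_{t-\tau}(x-y)\le C\bar\rho_t(y)G_{16(t-\tau)}(x-y)$.
By the choice of $\kappa$, we have $t_1\ge3t/4$ and
$$N_{t_1,t}(B)\le C\kappa^\ve(1+t^\theta\|\bar\rho_t\|_\infty)\le C.$$
So \eqref{last} applies with $s=t_1$, and its right side is at most $Ct^{\theta+\ve/2}[\nu]$.

(b) \emph{The size of $u$ before $t_1$.} On $(0,t_1]$, put $v=\kappa^{d/k'}u$ and $\hat v=\zeta^{-4}v$. Since $u_{t_1}\le CG_{\kappa^2}*\phi$ and $P^B$ is Markov, $v\le C$. For $k>1$, Jensen's inequality gives
\begin{equation}\label{term}
\int v_{t_1}^{k'}\zeta^{-2}\le C\kappa^d\le Ct^{d/2}.
\end{equation}
In the local case, Lemma \ref{L5} and $\kappa\le R_t$ give, for $s\le t_1$,
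$$H^B_{s,t}(x,y)=\E\big[H^B_{t_1,t}(X_{t_1},y)\mid X_s=x\big]\le C\kappa^{-d}\e^{-c|x-y|/R_t}.$$
So for $k>1$,
$$v_s(x)^{k'}\le C\int\e^{-c|x-y|/R_t}\phi(y)^{k'}\dd y .$$
For $k=1$, Lemma \ref{L5} gives directly $v_s(x)\le2\e^{-c(|x-z|-1)/R_t}$.

For $k>1$, put $Y=\sup_{0<s\le t_1}\int\hat v_s^{k'}$. Since $R_t$ is a positive power of $t$, the preceding bounds imply
\begin{equation}\label{Y}
\hat v\le C,\qquad Y\le Ct^{d/2}+C\sup_{0<s\le t_1}\int v_s^{k'},\qquad Y\le CR_t^d=Ct^{d/2}n^{d/h}.
\end{equation}
For the middle inequality, split the integral at $|x-z|=2$. In the global case $\hat v=v$, so the first two inequalities hold there as well.

(c) \emph{The energy estimate for $k>1$.} We have
$$\int_{s/2}^s\|\zeta V_\tau\|_{L^\lambda}^2\dd\tau\le C[\nu]^2n_s^2s^{d/\lambda}.$$
In the local case this follows from \eqref{V}, the bound $\|\zeta^{1/2}f\|_{L^p_q}\le C$, and \eqref{young} with $1/\mu=1/\lambda-1/p$. In the global case $\lambda=2$, and it follows from \eqref{f2} with $g=\bar\rho_s^2$ and \eqref{young}. Since $\lambda\le2\vee k<k\Gamma$, we have $\delta<d/\lambda$. So we can sum over dyadic intervals:
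\begin{equation}\label{A}
\int_0^t\|\zeta V_\tau\|_{L^\lambda}^2\dd\tau\le C[\nu]^2n^2t^{d/\lambda}.
\end{equation}

Put $\mathcal E=t^{d/2}+n^2t^{d/\lambda}Y^{1-2/\lambda}$, where $Y^0=1$. By H\"older's inequality, \eqref{A} and $\hat v\le C$,
$$\int_0^{t_1}\!\!\int V^2v^{k'}\zeta^{-2}\le\int_0^{t_1}\!\!\int(\zeta V)^2\hat v^{k'}\le C\mathcal E.$$
Apply Lemma \ref{L2} on $[s,t_1]$ with $\beta=\beta^1$, $\mu=k'$ and $\pi=\zeta^{-2}$. Together with \eqref{term}, it yields
\begin{equation}\label{en}
\sup_{0<s\le t_1}\int v_s^{k'}\zeta^{-2}+\int_0^{t_1}\!\!\int v^{k'-2}|\nabla v|^2\zeta^{-2}\le C\mathcal E .
\end{equation}
Hence $Y\le C\mathcal E$ by \eqref{Y}. If $\lambda>2$, then $k>2$, so the last bound in \eqref{Y} is also available; in particular $Y<\infty$. In all cases we conclude that
\begin{equation}\label{EY}
Y\le Ct^{d/2}n^\lambda,\qquad\mathcal E\le Ct^{d/2}n^{\Gamma_0}.
\end{equation}

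(d) \emph{The source term.} We claim that for $k>1$,
\begin{equation}\label{prod}
\int_0^{t_1}\!\!\int V|\nabla v|\le C[\nu]\,t^{d/2}n^{\Gamma_0}.
\end{equation}

Let $k\ge2$. Then $\lambda\le k$, so $(2-k')/k'=1-2/k\ge1-2/\lambda$. Since $v\le C$, it follows that $\|v_s^{2-k'}\|_{L^{\lambda/(\lambda-2)}}\le CY^{1-2/\lambda}$. By the Cauchy--Schwarz inequality, \eqref{en} and \eqref{A},
$$\int_0^{t_1}\!\!\int V|\nabla v|\le C\mathcal E^{1/2}\Big(\int_0^{t_1}\!\!\int(\zeta V)^2v^{2-k'}\Big)^{1/2}\le C[\nu]\mathcal E.$$
This proves \eqref{prod} for $k\ge2$.

Let $1\le k<2$ and $s\in\mathcal S$. Put $g=\zeta\bar\rho_s$ and $\pi=g^{2-k}\zeta^{-2}$. On $[s/2,s]$ we have
$$V^2/\pi\le Cs^{2\theta}f^2g^k,\qquad V^2v^2\pi\le Cs^{2\theta}\|\bar\rho_s\|_\infty^{4-2k}f^2g^k .$$
Also $\int g^k\le C[\nu]^k$ and, by H\"older's inequality, $\int v_s^2\pi\le C\|\hat v_s\|_{L^{k'}}^2[\nu]^{2-k}$. Apply Lemma \ref{L2} on $[s/2,s]$ with $\mu=2$ and this weight $\pi$. Using \eqref{f2}, we obtain
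\begin{equation}\label{dyad}
\begin{split}
\int_{s/2}^s\int V|\nabla v|&\le\Big(\int_{s/2}^s\int V^2/\pi\Big)^{1/2}\Big(\int_{s/2}^s\int|\nabla v|^2\pi\Big)^{1/2}\\
&\le C[\nu]\Big(s^{\theta+\ve/2}\|\hat v_s\|_{L^{k'}}+\eta_s^{2-k}s^{d/2}n_s^2\Big).
\end{split}
\end{equation}
If $1<k<2$, then $\lambda=\Gamma_0=2$ and $\delta<d/2$. By \eqref{V} and \eqref{EY}, the sum over $s\in\mathcal S$ is at most $C[\nu]t^{d/2}(n^{1+2/k'}+n^2)$. Since $k'>2$, this proves \eqref{prod}.

(e) \emph{Conclusion.} Since $u$ is bounded, \eqref{short} gives
$$\limsup_{s\downarrow0}|w_s(u_s)|\le C[w_0]\,\kappa^{-d/k'}\sup_{s\le t_1}\|\hat v_s\|_{L^{k'}}.$$
Here $\kappa^{-d/k'}=t^{-d/(2k')}(2+\eta_tn)^{\Gamma-\Gamma_0}$. So the right side is at most $Cn^C[w_0]$ for $k>1$, by \eqref{EY}, and at most $C[w_0]$ for $k=1$.

Let $s\downarrow0$ in \eqref{dual}. Use \eqref{BS}, step (a), and either \eqref{prod} for $k>1$ or \eqref{dyad} for $k=1$. We find that $|w_t(\phi)|$ is bounded by the right side of \eqref{main} or \eqref{main1}, with $[w_0]$ in place of $\omega_0$ and a factor $[\nu]$ in the other terms.

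Take the supremum over $\phi$. This finishes the global case. In the local case it bounds $\|1_{\BB(z,1)}w_t\|_{L^k}$. We then take the supremum over $z$ if $E=\tilde L^k$, and the $\ell^k$-norm over $z\in d^{-1}\Z^d$ if $E=L^k$. Either operation turns $[g]$ into at most $C\|g\|_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Existence is Lemma \ref{L4}. For uniqueness and stability, it suffices to work on some interval $(0,t_0]$. Indeed, $|B|\le Cf$ on $[t_0,T]$. So \eqref{dual}, \eqref{HB} and \eqref{last}, which do not need $t$ to be small, give
$$|w_t|\le CG_{t-s}*|w_s|+C(t-s)^{\ve/2}\bar\rho_t\,\omega_t^*,\qquad t_0\le s<t\le2s\wedge T.$$
Taking norms and iterating over short intervals, we get $\omega_T^*\le C\omega_{t_0}^*$.

(1) By symmetry, assume $\|\nu_2\|_E\le\|\nu_1\|_E$. Since $\theta>\theta_*$, the quantity $t^{d/(2k)}n_t^\Gamma$ is a positive power of $t$. Recall that $\Gamma=2$ when $k=1$. So Lemma \ref{L6} provides $t_0$ such that
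$$\omega_t\le Ct^{-A}\omega_0+\tfrac12\omega_t^*,\qquad t\le t_0,$$
where $A\ge0$, and $A=0$ if $k=1$ or $\delta=0$. By \eqref{short}, we also have $\omega_t\le C(\omega_0+t^{\ve/2})$. Use the latter bound for $t\le s$ and the former for $t>s$. This gives
$$\omega_{t_0}^*\le C\big(s^{-A}\omega_0+s^{\ve/2}\big),\qquad0<s\le t_0.$$
Optimizing in $s$ proves \eqref{stab} with $\gamma=\ve/(\ve+2A)$, and hence uniqueness.

(2) Let $\nu_1=\nu_2=\nu$. We have $\eta_s\to0$ as $s\downarrow0$. For $k>1$, this follows by approximating $\nu$ in $L^k$ by bounded functions. For $k=1$, it holds because $\sup_x\nu(\BB(x,r))\to0$ as $r\downarrow0$ when $\nu$ has no atoms. Moreover, now $t^{d/(2k)}n_t^\Gamma=1$.

If $k>1$, the bracket in \eqref{main} equals $t^{\theta+\ve/2}+(2/n_t+\eta_t)^{\Gamma-\Gamma_0}$. It tends to zero, so $\omega_{t_0}^*=0$ for small $t_0$.

If $k=1$, then $Z=\sup_{s\le t_0}s^{-\ve/2}\omega_s$ is finite by \eqref{short}. By \eqref{main1},
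$$Z\le C\Big(t_0^{\theta+\ve/2}+\sup_{s\le t_0}\eta_s\Big)Z.$$
So $Z=0$ for small $t_0$.

(3) This was explained at the beginning of the section.
\end{proof}

\section{Proof of Theorem \ref{T3}}

The first solution will have density $\rho_t=\e^{t\Delta}\nu$, and the second will have density $\rho_t+w_t$. We construct $w\ne0$ and a vector field $J$ such that, for small $t$,
\begin{equation}\label{goal}
\begin{gathered}
\partial_tw=\Delta w-\dv J,\qquad w_0=0,\\
|J|\le Ct^{\theta_*}|\log t|^Cf\rho\,\big(|w|+\|w_t\|_{\tilde L^k}\big).
\end{gathered}
\end{equation}
The function $w$ is a sum of blocks with disjoint supports, arranged in generations $j\ge j_0$, where $j_0$ is large. Put
$$t_j=\e^{-\sqrt j},\qquad n=t_j^{-d/(2k\Gamma)}=t_j^{\theta_*+\ve/2-d/(2k)}.$$
Generation $j$ is created during $[t_{j+1},t_j]$. During $[t_j,t_{j-1}]$, it supplies the term $\|w_t\|_{\tilde L^k}$ which allows the creation of generation $j-1$.

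Write $A\preceq A'$ if $A\le Cj^CA'$ with $C$ independent of $j$. Note that $\log n\le C\sqrt j$, and that $\e^{-j/2}$ is eventually smaller than any fixed power of $t_j$. Put $\tau_-=t_{j+1}/t_j$ and $\tau_+=t_{j-1}/t_j$. Then $1-\tau_-$ and $\tau_+-1$ are of order $j^{-1/2}$. Finally, let
$$R=\begin{cases}n^{\min\{\lambda/d,\,1/h\}},&\lambda>2,\\1,&\lambda=2,\end{cases}\qquad l=n^{-1}R^{d/p+d/k}.$$
Then
\begin{equation}\label{lR}
l\le1\le R,\qquad l^{-2}R^d=n^{\Gamma_0}.
\end{equation}

We first build one block in rescaled variables.

\begin{lem}\label{L7}
Assume $k=1$ or $d\ge2$, and let $j$ be large. Let $I\subset[1,\tau_+]$ be a closed interval, with $|I|\le n^{-2/\ve}$ if $k>1$ and $q<\infty$. There are a function $U_\tau(y)$, a vector field $Q_\tau(y)$, and nonnegative functions $F_\tau(y)$ and $\varrho(y)$, all supported in $\{|y|\le CR\}$, with the following properties.
\begin{enumerate}
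\item[{\rm(i)}] $\partial_\tau U=\Delta U-\dv Q$ in the sense of distributions, $\int U_\tau=0$, and $U,Q$ vanish for $\tau<\tau_-$.
\item[{\rm(ii)}] $|U|+|Q|\le n^C$, and $\|U_\tau\|_{L^k}\ge cn^\Gamma$ for $\tau\in I$.
\item[{\rm(iii)}] Put $\varrho_*(y)=\inf_{\BB(y,1)}\varrho$. Then $\varrho_*\ge n^{-C}$ wherever $U$ or $Q$ is nonzero, and $|Q|\preceq nF\varrho_*(|U|+1)$.
\item[{\rm(iv)}] $\|\varrho\|_{L^k}+\|F\|_{L^q([0,j];L^p)}\preceq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Decrease $l$ by a factor of at most $2$, so that $R=2^Ll$ with $L\in\mathbb N$. Then $L\le C\sqrt j$. Put $l_i=2^il$ and $r_i=\min\{l_i,1/l_i\}$ for $0\le i\le L$.

Let $\varphi(y)=\exp(-1/(1-16|y|^2))$ for $|y|<1/4$, and $\varphi=0$ elsewhere. Since $|\nabla\varphi|\le C\varphi\log^2\varphi$,
\begin{equation}\label{bump}
|\nabla\varphi|\le C(j^2\varphi+\e^{-j/2}).
\end{equation}
With $\mathbf e=(\frac14,\dots,\frac14)$, put
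$$\Psi=\varphi(\cdot-\mathbf e)-\varphi(\cdot+\mathbf e),\qquad\Xi=\mathbf e\int_{-1}^1\varphi(\cdot-s\mathbf e)\dd s.$$
Then $\Psi=-\dv\Xi$. Write $\Psi_r=r^{-d}\Psi(\cdot/r)$, and similarly $\Xi_r$. We take
$$U_\tau(y)=n^{\Gamma_0}\chi(\tau)\,2^{-Ld}\sum_\xi\Psi_{r(\tau)}(y-\xi(\tau)),$$
where the sum is over $2^{Ld}$ moving points. Initially these are the points of $l\Z^d\cap[0,R)^d$, with $r=l$ and $\chi=0$.

(a) \emph{The motion.} Starting at $\tau_-$, we perform the following operations in order. Each linear change takes time $j^{-2}$.

\emph{Creation.} Increase $\chi$ linearly from $0$ to $1$. If $k=1$, nothing changes after this.

\emph{Collection.} There are stages $i=0,\dots,L-1$. At the start of stage $i$, the points lie in $l_i\Z^d\cap[0,R)^d$ and $r=r_i$. Take the coordinates one at a time. Each point for which the chosen coordinate is an odd multiple of $l_i$ moves linearly so as to decrease it by $l_i$. After these $d$ moves, change $r$ linearly to $r_{i+1}$. At the end of the last stage, all points are at the origin.

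\emph{Compression.} Change $r$ linearly from $r_L=1/R$ to $1$. The total time used so far is $O(j^{-3/2})$, so this is completed before time $1-j^{-2}$. From then on, set
\begin{equation}\label{rad}
r(\tau)^2=\min\big\{1,\ n^{-2/\ve}+j^2\operatorname{dist}(\tau,I)\big\}.
\end{equation}

Throughout, $n^{-C}\le r\le1$ and $|\dot\xi|+|\dot r|\preceq1/r$.

Positive and negative bumps never overlap. Indeed, at each time before compression there are an index $i$ with $r\le l_i$ and a coordinate which lies in $l_i\Z$ for all the points. During collection this uses $d\ge2$. In that coordinate, the positive bumps lie in $l_i\Z+(0,r/2)$ and the negative ones in $l_i\Z+(-r/2,0)$. During compression all points coincide. Therefore
\begin{equation}\label{abs}
|U_\tau|=n^{\Gamma_0}\chi\,2^{-Ld}\sum_\xi|\Psi_r(\cdot-\xi)|.
\end{equation}

If $k=1$, then $\|U_\tau\|_{L^1}=cn^{\Gamma_0}=cn^\Gamma$ on $I$. If $k>1$, then $r=n^{-1/\ve}$ on $I$, so $\|U_\tau\|_{L^k}=cn^{\Gamma_0}r^{-d/k'}=cn^\Gamma$ there.

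(b) \emph{The flux.} Put $Q=\nabla U+Q'$. During creation, let
$$Q'=n^{\Gamma_0}\dot\chi\,2^{-Ld}\sum_\xi l\,\Xi_l(\cdot-\xi),$$
and afterwards let
$$Q'(y)=n^{\Gamma_0}2^{-Ld}\sum_\xi\Big(\dot\xi+\frac{\dot r}r(y-\xi)\Big)\Psi_r(y-\xi).$$
Then $\partial_\tau U=-\dv Q'$, and (i) and (ii) follow.

During creation, $|Q'|\preceq n^{\Gamma_0}lR^{-d}\le C/l$ by \eqref{lR}. Afterwards, $|Q'|\preceq|U|/r$ by \eqref{abs}. By \eqref{bump} and \eqref{abs}, $|\nabla U|\preceq(|U|+n^C\e^{-j/2})/r$. Hence
\begin{equation}\label{Q}
|Q_\tau|\preceq r^{-1}(|U_\tau|+1)1_{\Sigma_\tau},\qquad\Sigma_\tau:=\bigcup_\xi\BB\big(\xi(\tau),\,d\cdot r(\tau)\big).
\end{equation}

(c) \emph{The functions $\varrho$ and $F$.} For $i<L$, let $D_i$ be the closed $(d+1)$-neighbourhood of the edges of the grid $l_i\Z^d$ in $[0,R]^d$. Then $|D_i|\le CR^d\min\{1,l_i^{1-d}\}$. Let $D_L=\BB(0,d+1)$, and put
$$\varrho=\sum_{i=0}^L|D_i|^{-1/k}1_{D_i},\qquad F_\tau=\frac{1_{\Sigma_\tau}}{n\,r(\tau)\varrho_*}.$$
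On $\Sigma_\tau$ we have $\varrho_*\ge|D_i|^{-1/k}$. Here $i=0$ during creation (and at all times if $k=1$), $i$ is the current stage during collection, and $i=L$ during compression. So (iii) follows from \eqref{Q}. Clearly $\|\varrho\|_{L^k}\le L+1$.

It remains to bound $F$. Before compression, the points occupy at most $(R/l_i)^d$ positions, so $|\Sigma_\tau|\le C(Rr_i/l_i)^d$. If $l_i\le1$, this gives
$$\|F_\tau\|_{L^p}\le C(nl_i)^{-1}R^{d/p+d/k}\le C.$$
If $l_i>1$, then $R>1$ and $1/\lambda=1/p+1/k$, so
$$\|F_\tau\|_{L^p}\le Cn^{-1}(R/l_i)^{d/\lambda}\,l_i^h\le Cn^{-1}R^{\max\{d/\lambda,h\}}=C.$$
During compression, $\|F_\tau\|_{L^p}\le Cn^{-1}r^{-\alpha}$. This is bounded while $r\ge1/R$, because $R^\alpha\le n$. Consider finally the phase \eqref{rad}. If $q=\infty$, then $\alpha=\ve$ and $r^{-\alpha}\le n$. If $q<\infty$, then $\alpha q-2=\ve q>0$ and $|I|\le n^{-2/\ve}$. So the integral of $r^{-\alpha q}$ over this phase, up to time $j$, is at most $j+Cn^{(\alpha q-2)/\ve}\preceq n^q$. This proves (iv).
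\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) \emph{Placing the blocks.} Let $M_j=1$ in cases (a) and (b), and $M_j=\lceil n^{2/\ve}\rceil$ otherwise. Divide $[1,\tau_+]$ into $M_j$ equal intervals and apply Lemma \ref{L7} to each of them. Choose centres $x_{j,i}$, for $j\ge j_0$ and $1\le i\le M_j$, at mutual distances at least $10$. With $\tau=t/t_j$ and $y=(x-x_{j,i})/\sqrt{t_j}$, define
\begin{align*}
w^{j,i}&=\e^{-j}U,& J^{j,i}&=\e^{-j}t_j^{-1/2}Q,\\
\nu^{j,i}&=j^{-K}t_j^{-d/(2k)}\varrho,& f^{j,i}&=j^{-K}t_j^{(\ve-1)/2}F\,1_{\{\tau\le j\}}.
\end{align*}
By (iv), we can fix $K$ so that $\|\nu^{j,i}\|_{L^k}+\|f^{j,i}\|_{L^p_q}\le j^{-2}$.

For $k=1$ we have $R=1$. For $k>1$, \eqref{lR} gives
$$t_j^{d/2}R^d\le n^{\Gamma_0-k\Gamma}\le n^{-d(k-1)/\ve}.$$
So, for large $j_0$, each block is supported in $\BB(x_{j,i},1)$. By H\"older's inequality, the total mass of the functions $\nu^{j,i}$ in generation $j$ is at most
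$$Cj^{-2}M_j\,n^{-d(k-1)^2/(k\ve)}\le Cj^{-2}.$$
In case (c), this is where $d(k-1)^2\ge2k$ is used.

Take $j_0$ so large that $t_{j_0}\le T$ and $\sum\nu^{j,i}$ has mass at most $1$. Add a multiple of a bounded density to this sum to obtain a probability density $\nu$. Put
$$w=\sum w^{j,i},\qquad J=\sum J^{j,i},\qquad f=1+\sum f^{j,i}.$$
Then $\nu\in\tilde L^k$ and $f\in\tilde L^p_q$. In cases (a) and (b), $\nu\in L^k$ and $f-1\in L^p_q$.

(2) \emph{Verification of \eqref{goal} on $(0,t_{j_0}]$.} The equation follows from (i). Put $\omega_t=\|w_t\|_{\tilde L^k}$. By (ii) and $t_j^{d/(2k)}n^\Gamma=1$, generation $j$ gives $\omega_t\ge c\e^{-j}$ on $[t_j,t_{j-1}]$. Hence
\begin{equation}\label{om}
\omega_t\ge c\,\e^{-\log^2t},\qquad0<t\le t_{j_0}.
\end{equation}

Consider a point at which $w^{j,i}$ or $J^{j,i}$ is nonzero. Then $\tau\ge\tau_-\ge1/2$. Integrating the heat kernel over a ball of radius $\sqrt{t_j}$ and using (iii), we get
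\begin{equation}\label{low}
\rho_t(x)\ge c\,\tau^{-d/2}j^{-K}t_j^{-d/(2k)}\varrho_*(y)\ge t_j^C.
\end{equation}
On the other hand, $|w|+|J|\le\e^{-j}t_j^{-C}$ by (ii). So, for large $j_0$,
\begin{equation}\label{small}
|w|+|J|\le\e^{-j/2}\rho\le\rho/2 .
\end{equation}

Suppose that $\tau\le j$. Then (iii), \eqref{om}, \eqref{low} and the definition of $n$ give
$$|J|\preceq t_j^{-1/2}nF\varrho_*\,(|w|+\e^{-j})\preceq t^{\theta_*}f\rho\,(|w|+\omega_t).$$
In this range $j\le C\log^2t$, so \eqref{goal} holds.

Suppose that $\tau>j$. Then \eqref{om} gives
$$\omega_t\ge c\,\e^{-(\sqrt j-\log j)^2}\ge c\,\e^{-j}t_j^{-\log j}.$$
Since $|J|\le\e^{-j}t_j^{-C}$ and $t^{\theta_*}\rho\ge t_j^C$, we get $|J|\le t^{\theta_*}\rho\,\omega_t$ for large $j_0$. So \eqref{goal} holds here too.

Finally, each block vanishes for small $t$, so \eqref{small} shows that $\|w_t\|_{L^1}\to0$ as $t\downarrow0$.

(3) \emph{The drift.} By \eqref{small} and (i), $\rho_t+w_t$ is a probability density and $\beta:=J/(\rho+w)$ is bounded. In cases (a) and (b), \eqref{small} also gives $\beta\in L^p_q$. For $0<t\le t_{j_0}$, define
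$$b_t(x,r,g)=\beta_t(x)\min\Big\{1,\ \frac{|r-\rho_t(x)|+\|g-\rho_t\|_{\tilde L^k}}{|w_t(x)|+\omega_t}\Big\},$$
and put $b_t=0$ for $t>t_{j_0}$. By \eqref{goal}, the Lipschitz constant of $b_t(x,\cdot,\cdot)$ is at most
$$\frac{2|J|}{\rho\,(|w|+\omega_t)}\le Ct^{\theta_*}|\log t|^Cf_t(x).$$
So $(A_2)$ and $(A_3)$ hold for every $\theta<\theta_*$, with a constant multiple of $f$.

Since $b_t(x,\rho_t(x),\rho_t)=0$, the process $X_0+\sqrt2W_t$ solves \eqref{E}. On the other hand, on $(0,t_{j_0}]$ we have $b_t(x,(\rho_t+w_t)(x),\rho_t+w_t)=\beta_t(x)$ and
$$\partial_t(\rho+w)=\Delta(\rho+w)-\dv\big(\beta(\rho+w)\big),\qquad(\rho+w)|_{t=0}=\nu .$$
By the superposition principle \cite[Theorem 2.6]{F}, a weakly continuous probability solution of a Fokker--Planck equation with bounded coefficients is the family of marginals of a weak solution of the corresponding SDE. The SDE $\mathrm dX_t=\beta_t(X_t)\dd t+\sqrt2\dd W_t$ has bounded measurable drift, so it is strongly well-posed \cite{V}. Its solution therefore has density $\rho_t+w_t$. Continued without drift after $t_{j_0}$, it is a second strong solution of \eqref{E}. The two laws differ by \eqref{om}.
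\end{proof}

\end{document}
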